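\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsfonts,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hess}{Hess}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Ou}{O(|u|^{-\infty})}

\begin{document}
\title[Orbits that approach no single face]{The holomorphic analogue of the Karlsson--Nussbaum conjecture fails in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $d\geq 3$ we construct a bounded convex domain in $\CC^{d}$ and a fixed-point free holomorphic self-map, each orbit of which has two accumulation points joined by an open segment inside the domain. Thus no face of the boundary attracts the iterates. The domain is strictly convex apart from two faces, which lie in complex lines and share one point. No such example exists when the faces are pairwise disjoint.
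\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Wolff and Denjoy, all orbits of a fixed-point free holomorphic self-map of the unit disc $\Delta$ tend to one point of the unit circle. Now let $D$ be a bounded convex domain in a finite dimensional space, let $f:D\to D$ have no fixed point, and let $\Omega_f$ be the set of accumulation points of its orbits. If $\partial D$ contains segments, $\Omega_f$ need not be a point. The natural substitute for convergence is then
\begin{equation}
\co\Omega_f\subset\partial D. \tag{KN}\label{KN}
\end{equation}
It says that all orbits approach one \textit{face}, that is, one maximal convex subset of $\partial D$.

Karlsson and Nussbaum conjectured (\ref{KN}) for maps that are nonexpansive in Hilbert's metric \cite{Ka,Nu}. The strictly convex case is due to Beardon \cite{Be} and the polyhedral case to Lins \cite{Li}. For holomorphic maps the question is older. Herv\'e \cite{He} proved (\ref{KN}) in the bidisc, Abate \cite{Ab} in strongly convex domains, and Budzy\'nska \cite{Bu} in strictly convex ones. Abate and Raissy \cite{AbRa} obtained it for convex domains of class $C^{2}$, and Zimmer \cite{Zi} for those of class $C^{1,\alpha}$. Chu and Rigby \cite{ChRi} proposed attraction to one boundary component as the natural general form of the Wolff--Denjoy theorem. Bracci and \"Okten \cite{BO2} state it as a conjecture for polydiscs and as a question for other products. Their examples of nonconvergent iterates \cite{BO1} satisfy (\ref{KN}).

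Huczek and Wi\'snicki \cite{HuWi} (see also \cite{Hu}) treated the real and complex theories together, working with complete geodesic metrics whose balls are convex. They proved convergence on strictly convex domains. On arbitrary convex domains they obtained, as in \cite{AbRa}, an inclusion of $\Omega_f$ in a union of faces. One would like to replace this union by a single face.

We show that this is impossible, even for holomorphic maps in $\CC^{3}$. Theorem \ref{main} gives, in every dimension $d\geq3$, a bounded convex domain and a fixed-point free holomorphic self-map for which (\ref{KN}) fails along every orbit. The domain has only two faces that are not points, and they meet at one point. By Proposition \ref{disjoint}, two intersecting faces are necessary. We make no claim about dimension two, polydiscs or Hilbert's metric.

We use variables $(w,u,z)$, convexity being understood in the coordinates $(w^{-1/2},u^{-1/2},z)$. We start from a map close to $(w+i,u+i,0)$. The aim is to bring $w$ back to a bounded region while $u$ is very large, then to do the same with the roles exchanged, and so on. There is only one spare variable $z$, and it must be coupled alternately to $u$ and to $w$. The domain therefore changes together with the map. The use of successive small perturbations with large long-time effects is in the spirit of Anosov and Katok \cite{AnKa}.

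Section 2 fixes the terminology. In Section 3 we couple $z$ to $u$. For large $u$ the domain becomes the product of a half-plane and Siegel's model of the $2$-ball, and the orbit drifts in the ball so that $|u|$ grows quadratically in time. In Section 4 we cut off a small piece of the domain next to this path, which allows $w$ to return. Section 5 stops the drift and uncouples $z$, and in Section 6 we pass to the limit.

\section{Preliminaries}

Put $\HH_b=\{\Re\zeta>b\}$ and $\Delta_r=r\Delta$. All powers are principal. We write $A\lesssim B$ if $A\leq CB$, and $A\asymp B$ if also $B\lesssim A$. A term is $\Ou$ if for each $j$ it is bounded by $C_j|u|^{-j}$ on the whole domain under consideration. Constants $C,c>0$ may depend on objects already fixed, but not on parameters still to be chosen.

For $\Re\zeta>0$ and $M>0$ let $\vartheta(\zeta)=\frac{\pi}{2}-\arg\zeta\in(0,\pi)$ and
\[
H(\zeta)=-i(-i\zeta)^{-1/4},\qquad \mu_M(\zeta)=\exp\bigl(-(-i\zeta/M)^{1/3}\bigr).
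\]
The function $H$ will push points into the domain. The function $\mu_M$ is a cut-off: it is positive on the upper imaginary axis and tends to $1$ uniformly on bounded sets as $M\to\infty$.

\begin{lemma}\label{H}
For $\Re\zeta\geq1$ the following hold with absolute constants.
\begin{enumerate}[(i)]
\item $|H(\zeta)|=|\zeta|^{-1/4}$ and $\Re H(\zeta)\asymp\vartheta(\zeta)|\zeta|^{-1/4}\gtrsim|\zeta|^{-5/4}$.
\item $|\mu_M(\zeta)|\leq\exp(-\frac12|\zeta/M|^{1/3})$, and for $0\leq\alpha\leq\frac13$,
\[
|\zeta\mu_M'(\zeta)|\lesssim|\zeta/M|^{\alpha},\qquad
|\mu_M(\zeta)-\mu_M(i|\zeta|)|\lesssim\vartheta(\zeta)|\zeta/M|^{\alpha}.
\]
\item If $\Re P\geq0$ and $|P|\leq C|\zeta|^{-1/2}$, then
\[
-\Re(P\mu_M(\zeta))\lesssim CM^{-1/4}\Re H(\zeta).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We have $-i\zeta=|\zeta|e^{-i\vartheta}$, so $\Re H=|\zeta|^{-1/4}\sin(\vartheta/4)$. Also $\vartheta\geq\sin\vartheta\geq1/|\zeta|$. This gives (i). The same polar form gives the first two estimates of (ii), and the third follows by integrating along a circle. For (iii), use $\Re(P\mu_M(i|\zeta|))\geq0$ and take $\alpha=\frac14$.
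\end{proof}

Set
\[
\Phi(w,u,z)=(x,y,z)=(w^{-1/2},u^{-1/2},z).
\]
Given $\kappa>0$, we also use the coordinates $(w,\psi,v)$ and the \textit{height} $h$, where
\begin{gather*}
v=\kappa^{-1}u^{7/8}z,\qquad\psi=u-v^{2},\\
h=\Re u-|v|^{2}=\Re\psi-2(\Im v)^{2}.
\end{gather*}
If $h>0$, then $|v|^{2}<|u|$ and $|\psi|\leq2|u|$. In the variables $(u,v)$ the set $\{h>b\}$ is Siegel's model of the ball. Part (iii) below gives a convex realization of it, similar to those of Roper and Suffridge \cite{RoSu}.

\begin{lemma}\label{convex}
For $|\arg y|<\pi/4$ put $u=y^{-2}$ and
\[
W(y)=|u|^{-7/8}(\Re u)^{1/2},\qquad\chi=|u|+\Im u+|u|^{1/3}.
\]
\begin{enumerate}[(i)]
\item $(\Re u)^{-1/2}$ is a convex function of $y$.
\item $\Hess W$ is negative definite, and $W\chi^{\gamma/2}$ is concave for some $\gamma\in(0,\frac12)$, which we fix from now on.
\item For $b\geq0$ the set $\{h>b\}$ is convex in $(y,z)$.
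\end{enumerate}
\end{lemma}

\begin{proof}
If $y=e^{s+i\theta}$, the Euclidean Hessian of a function $F$ is
\[
(F_{ss}-F_s)\,ds^{2}+2(F_{s\theta}-F_\theta)\,ds\,d\theta+(F_{\theta\theta}+F_s)\,d\theta^{2}.
\]
Applying this to $e^{s}(\cos2\theta)^{-1/2}$ proves (i). For $W=e^{3s/4}(\cos2\theta)^{1/2}$ and $\tau=\tan2\theta$ we get
\[
-\frac{\Hess W}{W}=\frac3{16}ds^{2}-\frac\tau2\,ds\,d\theta+\Bigl(\frac54+\tau^{2}\Bigr)d\theta^{2}\asymp ds^{2}+(1+\tau^{2})\,d\theta^{2}.
\]
Now $\chi=e^{-2s}(1-\sin2\theta)+e^{-2s/3}$ satisfies $|\partial_s^{j}\partial_\theta^{k}\chi|\lesssim(1+\tau^{2})^{k/2}\chi$ for $j+k\leq2$, and so does $W$. Hence replacing $W$ by $W\chi^{\gamma/2}$ changes the displayed form by a relative error $O(\gamma)$. This proves (ii). Finally, $h>b$ means $(\kappa^{-2}|z|^{2}+b|y|^{7/2})^{1/2}<W(y)$, and the left side is convex.
\end{proof}

A sequence in $\HH_1^{2}$ is \textit{vertical} if each of its two coordinates $\zeta_n$ satisfies $\limsup\Re\zeta_n<10$ and $\Im\zeta_n/n\to1$. Let
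\[
Q_n=\{\zeta:1<\Re\zeta<10,\ |\Im\zeta-n|<n/2\}.
\]
On $Q_n$ we have $\vartheta\lesssim1/n$, $|H|\lesssim n^{-1/4}$ and $\Re H\lesssim n^{-5/4}$.

\begin{lemma}\label{stable}
Let $\{\zeta_n\}\subset\HH_1^{2}$ be vertical and $C>0$. There is $\eta_*>0$ such that the following holds for every large $n_0$. Let $\{\xi_n\}\subset\HH_1^{2}$ and $|\xi_{n_0}-\zeta_{n_0}|<\eta_*$. Suppose that, whenever $\xi_n\in Q_n^{2}$ for $n_0\leq n\leq N$, each coordinate of $\xi_{n+1}-\xi_n$ has, for these $n$, the form $i+\alpha_n+e_n$ with
\[
|\alpha_n|\leq Cn^{-1/4},\qquad\Re\alpha_n\leq Cn^{-5/4},\qquad\sum_{n=n_0}^{N}|e_n|\leq\eta_*.
\]
Then for all $n\geq n_0$ we have $\xi_n\in Q_n^{2}$, and the coordinates of $\xi_n$ have real parts less than $10-\eta_*$ and imaginary parts $n+O(n^{3/4})$, uniformly in $\{\xi_n\}$. In particular $\{\xi_n\}$ is vertical.
\end{lemma}

\begin{proof}
Take $\eta_*<1$ so that the real parts of $\zeta_n$ are eventually below $10-4\eta_*$. For large $n_0$ we have $C\sum_{n\geq n_0}n^{-5/4}<\eta_*$ and $Cn_0^{-1/4}<\frac18$, and the imaginary parts of $\zeta_{n_0}$ are within $n_0/8$ of $n_0$. Now sum the increments and use induction on $N$.
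\end{proof}

A \textit{system} $(D,f)$ consists of an open set $D\subset\CC^{3}$ and a holomorphic map $f:D\to D$ such that
\begin{itemize}
\item $\HH_b^{2}\times\{0\}\subset D\subset\HH_b^{2}\times\CC$ for some $b\in[1,2)$;
\item $\Phi(D)$ is bounded and convex;
\item $D$ is invariant under $z\mapsto\lambda z$ for all $\lambda\in\Lambda=\{e^{-\zeta}:|\Im\zeta|\leq\Re\zeta\}$.
\end{itemize}
Primes denote the coordinates of $p'=f(p)$. Subscripts denote those of $p_n=f^{n}(p_0)$, where $p_0=(5,5,0)$. A system is \textit{strict} if for every $R$ the set $f(D\cap\{|u|\leq R\})$ has positive distance from $\partial D$.

A strict system is \textit{flat} if $D\supset\HH_b^{2}\times\Delta_\varepsilon$ for some $\varepsilon>0$, the sequence $(w_n,u_n)$ is vertical and, for some $\delta\in(0,\frac14]$,
\begin{equation}\label{flat}
w'-w,\ u'-u=i+\delta H(u)+\Ou,\qquad z'=\Ou.
\end{equation}
The domain $D$ is \textit{round} if, for some $\kappa$ and $R$, it is contained in $\{\Re w>b,\ h>b\}$ and contains all points of this set with $|u|>R$ or $|v|<1/R$.

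A system $(\tilde D,\tilde f)$ is an \textit{$\eta$-perturbation} of $(D,f)$ if
\begin{enumerate}[(P1)]
\item $b\leq\tilde b\leq b+\eta$, $\tilde D\subset D+(\{(0,0)\}\times\Delta_\eta)$, and $\tilde D$ contains each $p\in D$ with $|p|\leq1/\eta$ and $\dist(p,\partial D)\geq\eta$;
\item for each $(w,u,\tilde z)\in\tilde D$ there is $(w,u,z)\in D$ such that
\[
|\tilde f(w,u,\tilde z)-f(w,u,z)|\leq\eta(|w|+|u|);
\]
\item $|\tilde f^{n}(p_0)-f^{n}(p_0)|\leq\eta$ for $n\leq1/\eta$.
\end{enumerate}
If $\eta'>\eta$, a sufficiently small perturbation of an $\eta$-perturbation is an $\eta'$-perturbation of the original system. We say that a system \textit{can be perturbed into} one with a given property if it has an $\eta$-perturbation with that property for every $\eta>0$. Below, (P3) and the initial condition in Lemma \ref{stable} always follow from the closeness of $\tilde f$ to $f$ on compact sets.

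\section{From flat systems to round domains}

A flat system contracts $z$ very strongly. We need a map that does not contract $v$ at all for large $u$. The factor $\chi^{\gamma}$ provides the room for this transition.

\begin{proposition}\label{round}
Every flat system can be perturbed into a strict system with a round domain such that $(w_n,\psi_n)$ is vertical and, for some $\sigma\in(0,1)$,
\begin{equation}\label{drift}
w'-w,\ \psi'-\psi=i+\delta H(\psi)+\Ou,\qquad v'=v+\sigma+\Ou.
\end{equation}
\end{proposition}

Since $\Re H(\psi)\gtrsim|u|^{-5/4}$, formulas (\ref{drift}) imply that for large $|u|$
\begin{equation}\label{gain}
|u'|\geq\tfrac12|u|,\qquad\Re(w'-w),\ h'-h\geq\tfrac\delta2\Re H(\psi).
\end{equation}

\begin{proof}
\textit{Step 1: definitions.} For every $A>0$ there is a holomorphic function $a=\Ou$ on $\HH_1$ with
\begin{equation}\label{mult}
\Re a(u)\geq A|u|^{-3}-\frac{\gamma}{20|u|}.
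\end{equation}
Indeed, if $a=Au^{-1-\alpha}e^{-\sqrt{u/M}}$ and $0<\alpha\leq\frac12$, then
\[
\bigl|a-A|u|^{-\alpha}u^{-1}\bigr|\leq2A(\alpha+M^{-\alpha})/|u|.
\]
So it suffices to take $\alpha$ small and then $M$ large.

Let $(D,f)$ be flat. Put $\xi=u^{7/8}z=\kappa v$ and $G(u)=\chi^{\gamma}\Re u$. For large parameters $N,A,\kappa$, chosen in this order, define
\begin{gather*}
\tilde D=D\cap\{|\xi|^{2}<NG(u)\}\cap\{h>b\},\\
\tilde w'-w'=\tilde u'-u'=\delta(H(\psi)-H(u)),\qquad\tilde z'=z'+e^{-a(u)}(\tilde u')^{-7/8}\xi.
\end{gather*}
We also allow $\kappa=\infty$, meaning $v=0$ and $\psi=u$. By Lemma \ref{convex}, $\Phi(\tilde D)$ is convex. For finite $\kappa$ the domain $\tilde D$ is round, because $\chi\geq|u|^{1/3}$ and $D\supset\HH_b^{2}\times\Delta_\varepsilon$.

\textit{Step 2: growth of $G$.} We claim that there is $R_0$, independent of the parameters, such that
\begin{equation}\label{growth}
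\log G(\tilde u')-\log G(u)\geq\frac{\gamma}{5|u|}\qquad(|u|>R_0).
\end{equation}
Write $\tilde u'=u+i+\beta$. For large $|u|$ we have $|\beta|\leq\frac12$ and $\Re\beta\geq\frac\delta2\Re H(\psi)$. Put $\chi_0=|u|+\Im u$ and differentiate along $u_t=u+t(i+\beta)$, $0\leq t\leq1$. Then
\[
\dot\chi_0=\frac{\chi_0(1+\Im\beta)+\Re u_t\Re\beta}{|u_t|},\qquad\text{so}\qquad\dot\chi\geq\frac{\chi_0-|u_t|^{1/3}}{2|u_t|}.
\]
Moreover $\dot G/G=\Re\beta/\Re u_t+\gamma\dot\chi/\chi$. If $\chi_0\geq3|u_t|^{1/3}$, it follows that $\dot G/G\geq\gamma/(4|u_t|)$.

Otherwise $\Im u<-|u|/2$ and $(\Re u_t)^{2}=\chi_0(|u_t|-\Im u_t)\lesssim|u|^{4/3}$. As $|v|^{2}<\Re u\leq\Re u_t$, we get $\Im\psi<0$, and so $\Re\beta\gtrsim|u|^{-1/4}$. Hence $\Re\beta/\Re u_t\gtrsim|u|^{-11/12}$, whereas $\dot\chi/\chi\geq-1/(2|u_t|)$. For large $|u|$ we again obtain $\dot G/G\geq\gamma/(4|u_t|)$. This proves (\ref{growth}).

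\textit{Step 3: invariance.} We check the three conditions that define $\tilde D$ at the image point. Each will hold with a uniform margin when $u$ is bounded, which gives strictness.

We have $\tilde\xi'=e^{-a}\xi+\Ou$. For $|u|>R_0$, (\ref{mult}) and (\ref{growth}) give
\[
|e^{-a}\xi|\leq e^{-\gamma/(20|u|)}(NG(\tilde u'))^{1/2}.
\]
After increasing $R_0$ we conclude that $|\tilde\xi'|^{2}<NG(\tilde u')$. For $|u|\leq R_0$ the same inequality holds if $N$ is large, since $\tilde\xi'$ is bounded. Fix such an $N$.

This inequality implies $|\tilde z'|<\varepsilon/2$ when $|u|$ exceeds some $R_1$. For large $R_1$ the real parts of $w$ and $u$ also increase there, so the image lies in $D$. On $\{|u|\leq R_1\}$ the map $\tilde f$ is uniformly close to $f$ if $A$ and $\kappa$ are large, so the image lies in $D$ by the strictness of $f$.

Once $A$ is fixed, $\tilde f$ satisfies (\ref{drift}) with $\sigma=0$, uniformly in $\kappa\geq1$. Thus (\ref{gain}) gives $\tilde h'>b$ for $|u|>R_2$, with $R_2$ independent of $\kappa$. For $|u|\leq R_2$ we have $\Re\tilde u'\geq b+c$, while $\tilde v'\to0$ uniformly as $\kappa\to\infty$. Hence $\tilde h'>b$ here too.

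\textit{Step 4: the orbit.} Condition (P1) holds for large $N$ and $\kappa$. So does (P2) for large $A$ and $\kappa$, since $\tilde f-f$ is uniformly bounded, and small for bounded $u$. For $\kappa=\infty$ the increments of $(w,u)$ satisfy (\ref{flat}) uniformly in $A$. By Lemma \ref{stable}, $(w_n,u_n)$ remains vertical if $A$ is large. With $A$ fixed, the same lemma shows that $(w_n,\psi_n)$ is vertical for large finite $\kappa$.

\textit{Step 5: the drift.} Finally, add a small $\sigma>0$ to $\tilde v'$, keeping $\tilde w'$ and $\tilde\psi'$. This gives (\ref{drift}), with remainders independent of $\sigma$. The domain is mapped strictly into itself, by (\ref{gain}) for large $|u|$ and by strictness for bounded $u$. The $u$-coordinate of the image changes by $O(\sigma|u|^{1/2})$, so the perturbation is small. Lemma \ref{stable} applies once more.
\end{proof}

\section{An excursion towards a face}

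The next proposition is the main step of the construction.

\begin{proposition}\label{kick}
Let $(D,f)$ be a system given by Proposition \ref{round}. For every $\eta>0$ it has a strict $\eta$-perturbation with a round domain such that
\begin{enumerate}[(i)]
\item $(w_n,\psi_n)$ is vertical;
\item (\ref{drift}) holds, except that the remainder in $w'$ is $O(|\psi|^{-\infty})$, and $\Re(w'-w)\geq\frac\delta4\Re H(\psi)$ for large $|u|$;
\item $|w_n|<11$ and $|u_n|>1/\eta$ for some $n>1/\eta$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textit{Step 1: auxiliary functions.} Let $V$ be large, $L=(\log V)^{2}$ and $K=2V/\sigma$. Rescale by setting
\[
\Psi=\psi/V^{2},\qquad S=v/V,\qquad U=\Psi+S^{2},\qquad\omega=\Re\Psi+|\Psi|^{2}.
\]
On $D$ we have $\omega\geq V^{-2}$ and $(\Psi,S)\in\mathcal T=\{\Re\Psi>2(\Im S)^{2}\}$. The coordinates $Y=U^{-1/2}$ and $Z=SU^{-7/8}$ are positive multiples of $y$ and $z$, and in them $\mathcal T=\{|Z|<W(Y)\}$. Define
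\begin{gather*}
E(S)=e^{-L(S-1)^{2}}+e^{-L(S-3)^{2}},\\
F(S)=E(S)-i\sqrt{L/\pi}\int_1^3e^{-L(S-s)^{2}}ds,\qquad
m(\Psi)=e^{-L\Psi}\,\frac{1+(L+6)\Psi}{(1+\Psi)^{6}},\\
A=K\bigl(F(S+\sigma/V)-F(S)\bigr)m(\Psi),\qquad B=\frac{\Psi}{1+\Psi+U^{2}},\\
P=A+V^{2/3}B.
\end{gather*}
Note that $m=1+O(L^{2}|\Psi|^{2})$ for $|\Psi|\leq1/L$. On $\mathcal T$ we have
\[
|F'(S)|\lesssim L(1+|S|)e^{L(\Im S)^{2}}E(\Re S),\qquad|m|\lesssim Le^{-L\Re\Psi}(1+|\Psi|)^{-5},
\]
and $1+|U|+|S|^{2}\lesssim(1+|\Re S|)^{2}(1+|\Psi|)$. Therefore
\begin{equation}\label{A}
|A|\,(1+|U|)^{4}\lesssim
\begin{cases}
L^{2}&\text{everywhere},\\
V^{-2}&\text{if }\Re S\notin(\frac12,\frac72).
\end{cases}
\end{equation}
Next, $\Psi/U^{2}=1/U-(S/U)^{2}$ has positive real part, because $\Re U>|S|^{2}$. Since $1/B=1+1/\Psi+U^{2}/\Psi$, we get $|B|\leq1$ and
\begin{equation}\label{B}
\Re B\geq|B|^{2}\Bigl(1+\Re\frac1\Psi\Bigr)\gtrsim\frac{\omega}{(1+|U|)^{4}},\qquad|B|\lesssim\min\{|U|,|\Psi|^{-1}\}.
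\end{equation}
Finally, let $|\Re S|\leq4$ and $|\Im S|\leq L^{-2}$. Then $|F^{(j)}(S)|\lesssim L^{j}E(\Re S)$ for $j=1,2$. As $\Re F=E$ on the real axis, it follows that
\begin{equation}\label{F}
\Re F(S)\asymp E(\Re S),\qquad|F'|\lesssim L\Re F,\qquad|F''|\lesssim L^{2}\Re F.
\end{equation}

\textit{Step 2: the new domain.} The function $\rho=W(Y)-|Z|$ vanishes on the arc $I=\{\Psi=0,\ S\in[\frac12,\frac72]\}$ and is smooth near it. By Lemma \ref{convex} its Hessian in $(Y,Z)$ is negative semidefinite. The kernel is the radial $Z$-direction, on which $d\rho\neq0$. Hence, for a small absolute constant $\varepsilon_0$, the function
\[
\varrho=\rho-\rho^{2}+\varepsilon_0\bigl(|\Psi|^{2}+(\Im S)^{2}\bigr)
\]
has negative definite Hessian on a fixed neighbourhood of $I$. There $\rho-\rho^{2}=k\cdot(\Re\Psi-2(\Im S)^{2})$, where $k$ is smooth, positive and independent of $V$. In particular $\varrho\asymp\omega$ on $\mathcal T$ near $I$. Put
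\begin{align*}
\mathcal N&=\mathcal T\cap\{|\Re S-2|<\tfrac32,\ |\Psi|<L^{-2},\ |\Im S|<L^{-2}\},\\
\mathcal N_0&=\mathcal T\cap\{|\Re S-2|\leq\tfrac54,\ |\Psi|\leq\tfrac12L^{-2},\ |\Im S|\leq\tfrac12L^{-2}\},
\end{align*}
and define on $\mathcal N$
\[
g=b-V^{-1}+K\Re F(S),\qquad r=g^{-1/2}+L^{5}\varrho.
\]
By (\ref{F}), $\frac12\leq g\lesssim V$, and the first two derivatives of $g^{-1/2}$ are $O(L^{2})$. So $r$ is locally concave in $(Y,Z)$ for large $V$. It also increases along the spirals $t\mapsto(Y,e^{-t\zeta}Z)$ with $|\zeta|=1$ and $|\Im\zeta|\leq\Re\zeta$, because $\dot\varrho\geq c$ along them in $\mathcal N$.

On $\mathcal N\setminus\mathcal N_0$ either $\varrho\gtrsim L^{-4}$ or $g<b$, and in both cases $r>b^{-1/2}$. Thus $\min\{r,b^{-1/2}\}$, extended by $b^{-1/2}$, is a concave function $\hat r$ on $\mathcal T$ which does not decrease along the spirals. Set
\[
q=\hat r^{-2},\qquad\tilde D=D\cap\{\Re w>q\}.
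\]
The new condition reads $(\Re w)^{-1/2}<\hat r$, so $\Phi(\tilde D)$ is convex by Lemma \ref{convex}(i). The set $\tilde D$ is $\Lambda$-invariant and round, and (P1) holds for large $V$.

We have $q=b$ outside $\mathcal N_0$. On $\mathcal N$ we have $q=\max\{b,g-e\}$, where
\begin{equation}\label{e}
e=g\,\varphi(L^{5}\varrho\sqrt g)\lesssim L^{5}V^{3/2}\omega,\qquad\varphi(t)=1-(1+t)^{-2}.
\end{equation}

\textit{Step 3: the main inequality.} Let $R$ be the constant in the roundness of $D$. Fix $R_1>2R+2$ such that (\ref{gain}) holds for $|u|>R_1$. We claim that, for large $V$,
\begin{equation}\label{key}
q(p')\leq q(p)+\Re P(p)\qquad(p\in D,\ |u|>R_1).
\end{equation}
By (\ref{drift}), $\Psi'-\Psi=O(V^{-2})$ and $S'-S=O(V^{-1})$.

If $p\notin\mathcal N$, then $p'\notin\mathcal N_0$ and $q(p)=q(p')=b$. Moreover, either $\Re S\notin(\frac12,\frac72)$ or $\omega\gtrsim L^{-4}$. In both cases (\ref{A}) gives $|A|\lesssim L^{6}\omega(1+|U|)^{-4}$. Hence $\Re P\geq0$ by (\ref{B}).

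Now let $p\in\mathcal N$. Here $V^{2/3}\Re B\gtrsim V^{2/3}\omega$, so it suffices to show that
\begin{equation}\label{key2}
q(p')\leq q(p)+\Re A+CL^{6}V^{1/2}\omega.
\end{equation}
By (\ref{F}),
\[
|A|\lesssim\frac LV\,K\Re F\leq\frac LV\bigl(q(p)-b+e+V^{-1}\bigr).
\]
Together with (\ref{e}), this proves (\ref{key2}) when $q(p')=b$.

Otherwise $p'\in\mathcal N_0$ and $q(p')=g(p')-e(p')$. Since $|u|\asymp V^{2}$, we have $S'=S+\sigma/V+O(V^{-10})$. The expansion of $m$ then yields
\[
g(p')-g(p)=\Re A+O(L^{3}\omega).
\]
In passing from $p$ to $p'$ the height does not decrease, and $k$ changes by $O(V^{-1})$. The quantity $|\Psi|^{2}+(\Im S)^{2}$ changes by $O(|\Psi|V^{-2}+V^{-4})=O(\omega/V)$. Hence $\varrho(p')\geq(1-C/V)\varrho(p)$. Also $g(p')\geq(1-CL/V)g(p)$ by (\ref{F}). As $\varphi$ is increasing and concave and $\varphi(0)=0$, we obtain
\[
e(p)-e(p')\lesssim\frac LV\,e(p)\lesssim L^{6}V^{1/2}\omega.
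\]
Since $q(p)\geq g(p)-e(p)$, this proves (\ref{key2}), and so (\ref{key}).

\textit{Step 4: the new map.} With $M$ large in terms of $V$, put
\[
\tilde f=f+(P\mu_M(\psi),0,0).
\]
By (\ref{A}) and (\ref{B}), $|P|\lesssim V^{-4/3}|u|$. This gives (P2). It also shows, by the strictness of $f$, that points with $|u|\leq R_1$ are mapped strictly into $\tilde D$.

For $|u|>R_1$ and large $M$ we have
\[
\Re(P\mu_M)\geq q(p')-q(p)-\tfrac\delta4\Re H(\psi).
\]
On $\mathcal N$ this follows from (\ref{key}), as $\mu_M\to1$ uniformly. Off $\mathcal N$ it follows from Lemma \ref{H}(iii), since $\Re P\geq0$ and $|P|\leq C_V|\psi|^{-1/2}$. Now (\ref{gain}) gives
\[
\Re\tilde w'-q(p')\geq\Re w-q(p)+\tfrac\delta4\Re H(\psi).
\]
Thus $(\tilde D,\tilde f)$ is a strict system satisfying (ii).

\textit{Step 5: the orbit.} Let $p_n$ now denote the orbit of $\tilde f$, and put $J_n=\sum_{j<n}P(p_j)\mu_M(\psi_j)$. The increments of $(w_n-J_n,\psi_n)$ are those of $f$ at $p_n$. So Lemma \ref{stable} applies to this sequence, uniformly in large $V$ and $M$. In particular $|u_n|\gtrsim n$, and $v_n=\sigma n+O(1)$. With $t=\sigma n/V$ we obtain
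\begin{gather*}
S_n=t+O(V^{-1}),\qquad\Psi_n=O((1+t)V^{-1}),\qquad\Re\Psi_n=O(V^{-2}),\\
1+\Psi_n+U_n^{2}=(1+t^{4})(1+O(V^{-1})).
\end{gather*}
Consequently
\[
|B(p_n)|\lesssim V^{-1}(1+t)^{-3},\qquad\Re B(p_n)\lesssim V^{-2}(1+t)^{-3}.
\]

The indices with $\Re S_n\in(\frac12,\frac72)$ form an interval of length $O(V)$. On it,
\[
A(p_n)=K(F(S_{n+1})-F(S_n))+O(L^{3}V^{-2}).
\]
At its ends and outside it, $KF(S_n)=o(1)$ as $V\to\infty$. Outside it we also have $|A(p_n)|\lesssim V^{-2}(1+t)^{-8}$. These bounds are summable in $n$ and independent of $M$. So for large $M$ the factors $\mu_M$ change all the sums $J_n$ by at most $1/V$. Altogether, uniformly in $n$,
\[
\Re\bigl(J_n-KF(S_n)\bigr)=o(1),\qquad\Im\bigl(J_n-KF(S_n)\bigr)=O(V^{2/3}).
\]
Since $F(S_n)\to0$ as $n\to\infty$, this gives (i).

For $t\in[\frac32,\frac52]$ we have $KF(S_n)=-iK+o(1)$, and therefore
\[
\Re w_n<10,\qquad\Im w_n=(t-2)V/\sigma+O(V^{3/4}).
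\]
Thus $\Im w_n$ changes sign in this range, where its increments are $1+o(1)$. For some such $n$ we get $|\Im w_n|\leq1$, while $n\asymp V$ and $|u_n|\asymp V^{2}$. This proves (iii).
\end{proof}

\section{The return to a flat system}

We first stop the drift and steer the orbit back to $v=0$.

\begin{lemma}\label{stop}
A system given by Proposition \ref{kick} can be perturbed, without changing the domain, into a strict system such that $(w_n,u_n)$ is vertical, $v_n\to0$ and, for $|v|\leq1$,
\begin{equation}\label{axis}
\begin{gathered}
w'-w,\ u'-u=i+\delta H(u)+O(|v|^{2})+\Ou,\\
|v'|\leq(1-c|u|^{-1/2})|v|+\Ou.
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
Let $\ell$ be a large integer and let $M$ be large in terms of $\ell$. Put
\begin{gather*}
\beta=\sigma/\ell,\qquad s=(1+\ell^{-5}\sqrt\psi)^{-1},\qquad\nu=\ell\mu_M(\psi),\qquad X=v-\nu,\\
T(\psi,v)=\bigl(\psi+2\beta s(1-s)X^{2},\ v-\beta sX\bigr).
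\end{gather*}
We replace the translation by $\sigma$ with $T$, that is,
\[
\tilde w'=w',\qquad\tilde\psi'=\psi'+2\beta s(1-s)X^{2},\qquad\tilde v'=v'-\sigma-\beta sX.
\]
Since $|s|\leq1$ and $|1-s|\leq\min\{1,\ell^{-5}|\psi|^{1/2}\}$, we have
\[
|\tilde\psi'-\psi'|\lesssim\beta|u|,\qquad|\tilde v'-v'|\leq\beta|v|+\sigma|1-s\mu_M(\psi)|.
\]
So $\tilde f$ is uniformly close to $f$ for bounded $u$, and $|\tilde u'-u'|/|u|$ is uniformly small. Formulas (\ref{axis}) follow from $\nu=O(|\psi|^{-\infty})$, once $\ell$ and $M$ are fixed.

Using $\beta\leq1$ and $\Re s-|s|^{2}=|s|^{2}\ell^{-5}\Re\sqrt\psi$, we compute
\begin{align*}
\frac{h\circ T-h}{2\beta}&\geq\Re\bigl(s(1-s)X^{2}\bigr)+2\Im v\Im(sX)-(\Im(sX))^{2}\\
&=|X|^{2}\Re s-(\Re(sX))^{2}+2\Im\nu\Im(sX)\\
&\geq|sX|^{2}\ell^{-5}\Re\sqrt\psi-2|\Im\nu||sX|\\
&\geq-\ell^{5}(\Im\nu)^{2}/\Re\sqrt\psi.
\end{align*}
By Lemma \ref{H}(ii) the last expression is at least $-C_\ell M^{-1/4}\Re H(\psi)$. For large $M$ we thus have $\tilde h'-h\geq\frac\delta4\Re H(\psi)$ when $|u|$ exceeds a bound independent of $\ell$ and $M$. These points are mapped strictly into $D$, by roundness and Proposition \ref{kick}(ii). The remaining ones are handled by the strictness of $f$. Hence $(D,\tilde f)$ is a strict system and a small perturbation.

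We apply Lemma \ref{stable} to $(w_n,\psi_n)$, with $e_n=2\beta s_n(1-s_n)X_n^{2}$ in the second coordinate. Suppose that $\psi_n\in Q_n$ for $n_0\leq n\leq N$, and put $a_n=\beta|s_n|/2$. As $|\arg s_n|\leq\pi/4$, we have $|1-\beta s_n|\leq1-a_n$. So
\[
|v_{n+1}|\leq(1-a_n)|v_n|+2a_n\ell+Cn^{-10},
\]
which gives $|X_n|\lesssim\ell$ and $|\psi_{n+1}-\psi_n|\lesssim\ell$. For $n\leq\ell^{2}$ we have $|1-s_n|\lesssim\ell^{-4}$, so these indices contribute $O(1/\ell)$ to $\sum|e_n|$.

Next let $\ell^{2}/2\leq n<N$. If $M$ is large, Lemma \ref{H}(ii) with $\alpha=\frac18$ bounds $\nu_{n+1}-\nu_n$ and gives
\[
|X_{n+1}|\leq(1-a_n)|X_n|+t_n,\qquad t_n=\ell^{-10}n^{-7/8}.
\]
Since $a_n\gtrsim1/\ell$ for $n\leq\ell^{2}$, we get $X_{\ell^{2}}=o(1)$ as $\ell\to\infty$, provided $N\geq\ell^{2}$. By convexity, $|X_{n+1}|^{2}\leq(1-a_n)|X_n|^{2}+t_n^{2}/a_n$, and $1/a_n\lesssim\ell\sqrt n$. Therefore
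\[
\sum_{n=\ell^{2}}^{N}|e_n|\leq4\sum_{n=\ell^{2}}^{N}a_n|X_n|^{2}\leq4|X_{\ell^{2}}|^{2}+C\ell^{-19}\sum_nn^{-5/4}=o(1).
\]
So $(w_n,\psi_n)$ is vertical for large $\ell$. Finally $t_n/a_n\to0$ and $\sum a_n=\infty$, whence $X_n\to0$. As $\nu_n\to0$, we conclude that $v_n\to0$ and that $(w_n,u_n)$ is vertical.
\end{proof}

\begin{proposition}\label{close}
A system given by Lemma \ref{stop} can be perturbed into a system that is flat with the roles of $w$ and $u$ exchanged.
\end{proposition}

\begin{proof}
\textit{Step 1: damping $z$.} Write $f=(f_1,f_2,f_3)$. For small $\varepsilon>0$ put
\[
\lambda=(1-\varepsilon)e^{-\varepsilon(\sqrt w+\sqrt u)}\in\Lambda,\qquad p^{*}=(w,u,\lambda z),
\]
and $g(p)=(f_1(p^{*}),f_2(p^{*}),\lambda f_3(p^{*}))$. Then $g$ maps $D$ into itself and satisfies (\ref{axis}) uniformly in $\varepsilon$. By (\ref{axis}), $n|v_n|\to0$ along the orbit of $f$. Along the orbit of $g$, for large $n$, the conditions $|v_n|\leq1/n$ and $u_n\in Q_n$ imply $|v_{n+1}|\leq1/(n+1)$. So Lemma \ref{stable} shows that $(w_n,u_n)$ is vertical for $g$ if $\varepsilon$ is small. Fix such an $\varepsilon$.

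The formula for $g$ makes sense whenever $p^{*}\in D$. For bounded $z$, the $v$-coordinate of $p^{*}$ is $O((|w|+|u|)^{-\infty})$. Hence, by (\ref{axis}), $g$ increases $\Re w$ and $\Re u$ by at least $\frac\delta2\Re H(u)$ when $|u|$ is large. For the remaining $u$, strictness gives $\Re g_1,\Re g_2\geq b+c$. Choose $\tilde b>b$ with $\tilde b-b$ small and less than $c$, and set
\[
\tilde D=\bigl(D\cap(\HH_{\tilde b}^{2}\times\CC)\bigr)+\bigl(\{(0,0)\}\times\Delta_{\varepsilon'}\bigr).
\]
The fibres of $D$ over $\HH_{\tilde b}^{2}$ are convex and $\Lambda$-invariant. By roundness they contain a disc $\{|v|<c_1\}$ with a fixed $c_1\in(0,1)$. Because of the factor $1-\varepsilon$ in $\lambda$, it follows that $p^{*}\in D$ for all $p\in\tilde D$ if $\varepsilon'$ is small.

Thus $(\tilde D,g)$ is a system, and $g$ maps bounded subsets of $\tilde D$ into compact ones. It is a small perturbation, since $|g(p)-f(p^{*})|\lesssim\varepsilon(|w|+|u|)$ with a constant independent of $\varepsilon$. Put
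\[
a_1=f_1(w,u,0)-w-i,\qquad a_2=f_2(w,u,0)-u-i.
\]
The increments of $w$ and $u$ under $f$ are bounded on the discs $\{|v|<c_1\}$. So the Schwarz lemma gives
\[
g=(w+i+a_1+r_1,\ u+i+a_2+r_2,\ r_3),\qquad r_j=O((|w|+|u|)^{-\infty}).
\]

\textit{Step 2: the functions $a_j$.} They are bounded on $\HH_b^{2}$ and equal $\delta H(u)+\Ou$. Moreover $\Re a_j\geq c$ when $u$ is bounded. This follows from strictness and the minimum principle, applied to $a_1(\cdot,u)$ on $\HH_b$ and to $a_2(w,\cdot)$ on $\HH_b\cap\Delta_R$ with $R$ large. Hence
\[
\Re a_j\gtrsim|u|^{-5/4},\qquad-\tfrac\pi2<\arg a_j\leq\tfrac\pi2-c.
\]
Let $B=-iM(-iw)^{-1/2}$, so that $-\frac\pi2<\arg B<0$, and put
\[
\hat a_j=(1/a_j+1/B)^{-1}.
\]
As $a_j$ and $B$ lie in a fixed sector of opening less than $\pi$, we have $\Re\hat a_j>0$ and $|\hat a_j|\lesssim\min\{|a_j|,|B|\}$. Also $\hat a_j\to a_j$ uniformly for bounded $w$ as $M\to\infty$.

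\textit{Step 3: exchanging the variables.} Define $\tilde f$ by replacing $a_j$ in the last formula for $g$ with
\[
\tilde a_j=\hat a_j\mu_{M'}(w)+\tilde\delta H(w).
\]
Then $\tilde f$ has the form (\ref{flat}) with $w$ and $u$ exchanged. The parameters are chosen in the following order.
\begin{enumerate}[(a)]
\item Take $R_0$ such that $|r_3|<\varepsilon'/2$ and $|r_j|\leq\Re a_j$, $j=1,2$, for $|w|+|u|>R_0$.
\item Take $\tilde\delta$ so small that $g(\tilde D\cap\{|w|+|u|\leq R_0\})$ has distance more than $4\tilde\delta$ from $\partial\tilde D$.
\item Take a large $R_1>R_0$ such that $|r_j|\leq\frac14\tilde\delta\Re H(w)$ for $|w|>R_1$.
\item Take $M$, and then $M'$, so large that $|\hat a_j\mu_{M'}-a_j|\leq\frac14\tilde\delta\Re H(w)$ for $|w|\leq R_1$, and $\Re(\hat a_j\mu_{M'})\geq-\frac14\tilde\delta\Re H(w)$ everywhere. The latter is possible by Lemma \ref{H}(iii).
\end{enumerate}
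Points with $|w|+|u|\leq R_0$ are mapped into a compact subset of $\tilde D$. At all other points $\Re(\tilde a_j+r_j)\geq\frac12\tilde\delta\Re H(w)$ and $|r_3|<\varepsilon'/2$. So $(\tilde D,\tilde f)$ is a system, strict with respect to $w$. The difference $\tilde f-g$ is uniformly bounded, and small for $|w|\leq R_1$, which gives (P2).

On $Q_n^{2}$ with $n$ large, the arguments of $a_j$ and $B$ are within $C/n$ of $-\frac\pi2$, and hence so is that of $\hat a_j$. Also $|\Im\mu_{M'}|\lesssim1/n$ there. Thus $|\tilde a_j|\lesssim n^{-1/4}$ and $\Re\tilde a_j\lesssim n^{-5/4}$, uniformly in $\tilde\delta$, $M$ and $M'$. By Lemma \ref{stable}, $(w_n,u_n)$ is vertical if $\tilde\delta$ is small and $R_1$ is large.
\end{proof}

\section{Orbits that approach no single face}

\begin{theorem}\label{main}
For every $d\geq3$ there exist a bounded convex domain $D\subset\CC^{d}$, a fixed-point free holomorphic map $f:D\to D$ and two complex lines $L_1,L_2$, meeting at one point, such that
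\begin{enumerate}[(i)]
\item every orbit of $f$ has accumulation points $\xi_1\in L_1\cap\partial D$ and $\xi_2\in L_2\cap\partial D$ for which the open segment $(\xi_1,\xi_2)$ lies in $D$;
\item every nondegenerate segment in $\partial D$ lies in $L_1$ or in $L_2$.
\end{enumerate}
In particular, $\co\Omega_f\not\subset\partial D$.
\end{theorem}

\begin{proof}
\textit{Step 1: the induction.} Start with $D_0=\HH_1^{2}\times\Delta$ and
\[
f_0=(w+i+\delta H(u),\ u+i+\delta H(u),\ 0).
\]
For small $\delta$ this system is flat, by Lemma \ref{stable} applied to the sequence $(5+in,5+in)$. Propositions \ref{round} and \ref{kick} give a system $(D_1,f_1)$. Lemma \ref{stop} and Proposition \ref{close} make it flat with $w$ and $u$ exchanged, and we repeat the procedure.

We obtain systems $(D_k,f_k)$ and times $n_k>k$. For odd $k$ the system is strict, $D_k$ is round, and $f_k^{n_k}(p_0)$ satisfies $|w|<11$ and $|u|>k$. For even $k\geq2$ the same holds with $w$ and $u$ exchanged. After $(D_k,f_k)$ has been constructed, we may choose $\eta_k>0$ as small as we like and keep all later systems $\eta_k$-perturbations of it.

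Let $C_k$ be the closure of $f_k(D_k\cap\{|w|+|u|\leq k\})$, a compact subset of $D_k$. We require $\eta_0<\frac1{10}$ and $\eta_k<1/n_k$ for $k\geq1$. We also take $\eta_k$ so small that, by (P1), all later domains contain the $(k+1)\eta_k$-neighbourhood of $C_k$.

\textit{Step 2: the limit.} The convex sets $\Phi(D_k)$ are uniformly bounded and contain a common neighbourhood of $\Phi(p_0)$. Along a subsequence their closures converge to a convex body, whose interior we denote by $D_\infty$. Each compact subset of $D_\infty$ eventually lies in $\Phi(D_k)$. By Montel's theorem we may assume that $\Phi f_k\Phi^{-1}$ converges to a holomorphic map $F$ on $D_\infty$.

By (P2) and the choice of $\eta_k$, the map $F$ takes each set $\{|w|+|u|\leq k\}$ into a compact subset of $D_\infty$. Thus $F$ is a self-map of $D_\infty$, and its orbit of $\Phi(p_0)$ is the termwise limit of the approximating orbits. Condition (P2) with $k=0$ also shows that $|w'|+|u'|\to\infty$ when $|w|+|u|\to\infty$.

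Let $b=\lim b_k$ and $\Pi=\{w^{-1/2}:\Re w>b\}$. Then
\[
\overline\Pi^{2}\times\{0\}\subset\overline{D_\infty}\subset\overline\Pi^{2}\times\CC.
\]
Since $D_\infty$ meets $\{z=0\}$, convexity gives $\Pi^{2}\times\{0\}\subset D_\infty$. Consider the convex subsets
\[
\Gamma_1=\overline\Pi\times\{0\}\times\{0\},\qquad\Gamma_2=\{0\}\times\overline\Pi\times\{0\}
\]
of $\partial D_\infty$. If $x\in\overline\Pi\setminus\{0\}$ and $0<t<1$, then $tx\in\Pi$. Hence
\begin{equation}\label{seg}
(\xi_1,\xi_2)\subset D_\infty\qquad\text{for }\xi_1\in\Gamma_1\setminus\{0\},\ \xi_2\in\Gamma_2\setminus\{0\}.
\end{equation}
For odd $k$, roundness and (P1) give $|z|\leq\kappa_k|y|^{3/4}+\eta_k$ on $\overline{D_\infty}$. Therefore $\overline{D_\infty}\cap\{y=0\}=\Gamma_1$, and likewise $\overline{D_\infty}\cap\{x=0\}=\Gamma_2$. With the preceding paragraph this yields
\begin{equation}\label{touch}
\overline{F(D_\infty)}\cap\partial D_\infty\subset\Gamma_1\cup\Gamma_2.
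\end{equation}

By (P3), for odd $k$ the point $F^{n_k}(\Phi(p_0))$ has $|w|\leq12$ and $|u|\geq k-1$. So along these times $x$ stays away from $0$ and $y\to0$. The same is true of every orbit. Indeed, $|x|\asymp\Re x$ and $|y|\asymp\Re y$, and Harnack's inequality applies to the positive harmonic functions $\Re x\circ F^{n}$ and $\Re y\circ F^{n}$. The even $k$ are symmetric. Thus every orbit accumulates on both $\Gamma_1\setminus\{0\}$ and $\Gamma_2\setminus\{0\}$. In particular $F$ has no fixed point.

\textit{Step 3: removing the other faces.} Let $D^{*}=D_\infty\times\Delta^{d-3}$ and $f(p,\zeta)=(F(p),0)$. Let $L_1,L_2$ be the first two coordinate axes, and $K=\co\overline{f(D^{*})}$. A point of $K\cap\partial D^{*}$ is a convex combination of points of $\overline{f(D^{*})}\cap\partial D^{*}$. So (\ref{seg}) and (\ref{touch}) give $K\cap\partial D^{*}\subset L_1\cup L_2$. For large $R$ the function
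\[
\phi(p)=\dist(p,K)-\bigl(\dist(p,\partial D^{*})\,(R^{2}-|p|^{2})\bigr)^{1/2}
\]
is continuous on $\overline{D^{*}}$ and strictly convex on $D^{*}$. The convex domain $D=\{p\in D^{*}:\phi(p)<0\}$ contains $K\cap D^{*}$. Hence $f(D)\subset D$, and (i) follows from Step 2.

By the strict convexity of $\phi$, a nondegenerate segment in $\partial D$ cannot meet $D^{*}$. It therefore lies in $\partial D^{*}\cap\{\phi\leq0\}=K\cap\partial D^{*}$. This proves (ii).
\end{proof}

The Kobayashi distance of a bounded convex domain is complete and geodesic, has convex balls and induces the norm topology. Holomorphic self-maps do not increase it. So (\ref{KN}) cannot be proved in the framework of \cite{HuWi}.

\begin{corollary}
There are a bounded convex domain $D\subset\mathbb R^{6}$, a complete geodesic metric on $D$ with convex balls that induces the norm topology, and a fixed-point free nonexpansive map $f:D\to D$ such that $\co\Omega_f$ meets $D$.
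\end{corollary}

The boundary in Theorem \ref{main} has as few nondegenerate faces as a counterexample can have. This is shown by the following short consequence of the work of Abate and Raissy.

\begin{proposition}\label{disjoint}
Let $D\subset\CC^{d}$ be a bounded convex domain whose faces are pairwise disjoint. Then (\ref{KN}) holds for every fixed-point free map $f:D\to D$ that is nonexpansive for the Kobayashi distance.
\end{proposition}

\begin{proof}
By \cite[Section 3]{AbRa} (numbering of the arXiv version), there are nonempty convex sets $G_R\subset D$, $R>0$, with empty intersection and with $\overline{G_{R}}\cap D\subset G_{R'}$ for $R<R'$. Moreover, for every $\xi\in\Omega_f$ and $R>0$ there is $\zeta_R\in\overline{G_R}$ such that $[\xi,\zeta_R]\subset\partial D$.

The set $C=\bigcap_R\overline{G_R}$ is a nonempty convex subset of $\partial D$, so it lies in a face $\Gamma$. Letting $R\to0$, we find $\zeta\in C$ with $[\xi,\zeta]\subset\partial D$. The face containing this segment meets $\Gamma$, and hence equals $\Gamma$. Thus $\Omega_f\subset\Gamma$.
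\end{proof}

\begin{thebibliography}{99}
\bibitem{Ab} M. Abate, \textit{Horospheres and iterates of holomorphic maps}, Math. Z. 198 (1988), 225--238.
\bibitem{AbRa} M. Abate, J. Raissy, \textit{Wolff--Denjoy theorems in nonsmooth convex domains}, Ann. Mat. Pura Appl. 193 (2014), 1503--1518; arXiv:1211.2454.
\bibitem{AnKa} D. V. Anosov, A. B. Katok, \textit{New examples in smooth ergodic theory. Ergodic diffeomorphisms}, Trans. Moscow Math. Soc. 23 (1970), 1--35.
\bibitem{Be} A. F. Beardon, \textit{The dynamics of contractions}, Ergodic Theory Dynam. Systems 17 (1997), 1257--1266.
\bibitem{BO1} F. Bracci, A. Y. \"Okten, \textit{On the failure of the Denjoy--Wolff theorem in convex domains}, arXiv:2507.10298.
\bibitem{BO2} F. Bracci, A. Y. \"Okten, \textit{Some open questions and conjectures about visibility and iteration in bounded convex domains in $\CC^{N}$}, arXiv:2507.19967.
\bibitem{Bu} M. Budzy\'nska, \textit{The Denjoy--Wolff theorem in $\CC^{n}$}, Nonlinear Anal. 75 (2012), 22--29.
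\bibitem{ChRi} C.-H. Chu, M. Rigby, \textit{Horoballs and iteration of holomorphic maps on bounded symmetric domains}, Adv. Math. 311 (2017), 338--377.
\bibitem{He} M. Herv\'e, \textit{It\'eration des transformations analytiques dans le bicercle-unit\'e}, Ann. Sci. \'Ecole Norm. Sup. 71 (1954), 1--28.
\bibitem{Hu} A. Huczek, \textit{On some results related to the Karlsson--Nussbaum conjecture in geodesic spaces}, arXiv:2401.14782.
\bibitem{HuWi} A. Huczek, A. Wi\'snicki, \textit{Wolff--Denjoy theorems in geodesic spaces}, arXiv:2105.05509.
\bibitem{Ka} A. Karlsson, \textit{Dynamics of Hilbert nonexpansive maps}, arXiv:1302.4639.
\bibitem{Li} B. Lins, \textit{A Denjoy--Wolff theorem for Hilbert metric nonexpansive maps on polyhedral domains}, Math. Proc. Cambridge Philos. Soc. 143 (2007), 157--164.
\bibitem{Nu} R. D. Nussbaum, \textit{Fixed point theorems and Denjoy--Wolff theorems for Hilbert's projective metric in infinite dimensions}, Topol. Methods Nonlinear Anal. 29 (2007), 199--249.
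\bibitem{RoSu} K. A. Roper, T. J. Suffridge, \textit{Convex mappings on the unit ball of $\CC^{n}$}, J. Anal. Math. 65 (1995), 333--347.
\bibitem{Zi} A. Zimmer, \textit{Characterizing domains by the limit set of their automorphism group}, Adv. Math. 308 (2017), 438--482.
\end{thebibliography}

\end{document}
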